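\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{Note}{Note}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\matP}{\mathbb{P}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\zz}{{\boldsymbol z}}
\newcommand{\dd}{{\boldsymbol d}}
\newcommand{\tb}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\qm}{\mathsf{QM}}
\newcommand{\qmb}{\overline{\mathsf{QM}}{}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vss}{\widehat{\cO}_{\vir}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{A rigidity proof of the hook formula for\\
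zero-dimensional $A_\infty$-quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Dinkins--Smirnov product formula for the count of
quasimaps to a zero-dimensional $A_\infty$ quiver variety. It rests on the fact
that a Laurent polynomial with no pole at $0$ or $\infty$ is constant, and it
uses neither symmetric functions nor $q$-series summations.
\end{abstract}

\section{Introduction}

\subsection{}
In this paper we give a new proof of the main theorem of \cite{DS19}, which
evaluates the $K$-theoretic count of quasimaps from $\matP^1$ to a one-point
Nakajima variety $X_\lambda$. We begin with the statement.

We identify a nonempty partition $\lambda$ with its set of boxes
$\square=(a,b)$, $1\le b\le\lambda_a$, and call $a$ the row and $b$ the column
of $\square$. Column $b$ has length $\lambda'_b$. The content of a box is
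$c(a,b)=a-b$, and $\sv_i$ is the number of boxes of content $i$.

\begin{Definition}
A quasimap of degree $\dd=(d_i)$ consists of vector bundles $\tb_i$ on
$\matP^1$ of rank $\sv_i$ and degree $d_i$, together with maps
$$
I:\cO\to\tb_0,\qquad J:\tb_0\to\cO,\qquad
X:\tb_i\to\tb_{i+1},\qquad Y:\tb_{i+1}\to\tb_i .
$$
We require that $[X,Y]+IJ=0$, and that $I$ generates the fiber of
$\bigoplus_i\tb_i$ under $X$ and $Y$ away from a finite set of points, called
singularities.
\end{Definition}

\noindent
We write $\qmb^{\dd}_\lambda$ for the moduli space of all such quasimaps, and
$\qm^{\dd}_\lambda$ for its open part on which $\infty$ is not a singularity.

\subsection{}
The torus $\bT=\matC^\times_q\times\matC^\times_\hbar$ acts on both spaces. The
first factor rotates $\matP^1$, with tangent weight $q$ at $0$, and the second
scales $J$ and $Y$ by $\hbar^{-1}$. The \emph{vertex function} of $X_\lambda$ is
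\begin{equation}\label{partfun}
\cZ_\lambda(\zz)=\sum_{\dd}\chi\big(\qm^{\dd}_\lambda,\vss\big)\,\zz^{\dd},
\qquad \zz^{\dd}=\prod_i z_i^{d_i}.
\end{equation}
Here $\vss$ is the symmetrized virtual structure sheaf, recalled in
Section~\ref{facts}, and $\chi$ is defined by equivariant localization.

\subsection{}
For monomials $u_i,w_j\neq1$, the plethystic exponential is
$$
S^\bullet\Big(\sum_i u_i-\sum_j w_j\Big)=\frac{\prod_j(1-w_j)}{\prod_i(1-u_i)} .
$$
Let $h(\square)\subset\lambda$ be the hook of $\square$, and put
$$
\widehat\sigma(i)=\sv_{i-1}-\sv_i+\delta_{i,0},\qquad
\widehat z_i=\Big(\frac{\hbar}{q}\Big)^{\widehat\sigma(i)}z_i,\qquad
z_\square=\prod_{\square'\in h(\square)}\widehat z_{c(\square')} .
$$

\begin{Theorem}[{\cite[Theorem 1]{DS19}}]\label{mthm}
Let $|q|<1$. The function
\begin{equation}\label{prform}
S^\bullet\Big(\frac{1-\hbar}{1-q}\sum_{\square\in\lambda}z_\square\Big)
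=\prod_{\square\in\lambda}\prod_{j=0}^\infty
\frac{1-\hbar z_\square q^j}{1-z_\square q^j}
\end{equation}
is holomorphic for $|z_\square|<1$, and its Taylor series is $\cZ_\lambda$.
\end{Theorem}

To prove this we consider the ratios $\cZ_\lambda(q^m\zz)/\cZ_\lambda(\zz)$, in
which each $z_i$ is multiplied by a power $q^{m_i}$. Because
$\qmb^{\dd}_\lambda$ is compact, their coefficients are Laurent polynomials in
$q$. For suitable $m$, a count of degrees shows that the coefficients in the
variables $\widehat z_i$ have no pole at $q=0$ or $q=\infty$, so they do not
depend on $q$. This forces $\log\cZ_\lambda$ to contain only powers of the hook
monomials. It also lets us compute their coefficients at $q=\hbar$, where every
fixed point has weight~$1$.

\begin{Note}
The proof in \cite{DS19} matches $\cZ_\lambda$ term by term with a matrix
element of vertex operators, using the Pieri rule and the norm formula for
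Macdonald polynomials. After localization, the theorem is the $(q,t)$-hook
formula of Okada \cite[Theorem 1.2(a)]{Oka10}, who also credits Adachi, and
whose proof uses the same operators. The case $q=\hbar$ is Gansner's formula
\cite{Gan81}. As noted in \cite{DKL25}, the theorem also follows from mirror
symmetry for bow varieties \cite{BD25}. We use none of these results, and we do
not need the $q$-binomial theorem. We quote only the general facts in
Section~\ref{facts}, which come from the theory already required to define and
localize (\ref{partfun}).
\end{Note}

\begin{Note}
The two devices in our proof are well known. Showing that an equivariant index
is constant by bounding it at $0$ and $\infty$ is the rigidity argument of
Atiyah and Hirzebruch \cite{AH70}. Okounkov uses it throughout \cite{Oko17}, for
instance for Nekrasov's formula and for large framing vanishing. Splitting a
count on a parametrized $\matP^1$ into contributions of $0$ and $\infty$ goes
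back to Givental \cite{Giv96}.
\end{Note}

\begin{Note}
The ratios above are normalized capped vertices with descendants. Dinkins and
Smirnov compute these in \cite{DS20} as a consequence of Theorem~\ref{mthm},
whereas we argue in the opposite direction. They also suggested in
\cite[Note 2]{DS19} that a geometric proof should exist, based on factorization
of the virtual structure sheaf. Work in progress of Nakajima, Okounkov and Zhou
on the ADE case is reported in \cite{DKL25}. We have not seen it and cannot
compare methods.
\end{Note}

\section{Localization on the Compact Quasimap Space}

\subsection{}\label{facts}
Away from the singularities of a quasimap we have $J=0$, and the fiber of
$\bigoplus_i\tb_i$ is a quotient of $\matC[X,Y]$ by an ideal
\cite[Chapter 2]{Nak99}. This quotient is graded, with $\deg X=1$ and
$\deg Y=-1$. Its part of degree $i$ has dimension $\sv_i$ and is cyclic under
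the nilpotent operator $XY$. This determines the ideal: the vectors
\begin{equation}\label{basis}
e_{(a,b)}=X^{a-1}Y^{b-1}I,\qquad (a,b)\in\lambda,
\end{equation}
form a basis, and the other monomials vanish. Thus the quiver variety
$X_\lambda$, which parametrizes such fibers, is one point. Put
$$
\cP=\tb_0+\sum_i \tb_{i+1}\otimes\tb_i^*-\sum_i\tb_i\otimes\tb_i^* .
$$
We use two standard results.

\begin{itemize}
\item[(A)] (\cite[Theorem 7.2.2]{CKM14}, \cite{Kim10},
\cite[Section 4]{Oko17}.) A Nakajima variety with polarization $\cP$ is smooth,
with tangent class $\cP+\hbar^{-1}\cP^*$. The space of all stable quasimaps of a
given degree from $\matP^1$ to it is proper over the affine quotient. It has an
equivariant perfect obstruction theory with virtual tangent class
$$
T_{\vir}=H^\bullet(\matP^1,\cP+\hbar^{-1}\cP^*).
$$

\item[(B)] (Virtual localization \cite{GP99,FG10,KS20}.) Let $M$ be a proper
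space with a $\bT$-equivariant perfect obstruction theory. Suppose that
$M^{\bT}$ consists of reduced points at which $T_{\vir}$ has no trivial weight.
Then for every equivariant line bundle $\mathcal L$,
$$
\chi(M,\cO_{\vir}\otimes\mathcal L)
=\sum_{p\in M^{\bT}}\mathcal L|_p\;S^\bullet\big(T^*_{\vir}|_p\big).
$$
\end{itemize}
For the open subspace $\qm^{\dd}_\lambda$, the localized Euler characteristic is
the same sum, taken over the fixed points that it contains.

The image of $\qmb^{\dd}_\lambda$ in the affine quotient lies in the image of
the point $X_\lambda$. Hence $\qmb^{\dd}_\lambda$ is proper, and Euler
characteristics on it belong to $\matZ[q^{\pm1},\hbar^{\pm1}]$.

The symmetrized virtual structure sheaf of $\qm^{\dd}_\lambda$ is
$\cO_{\vir}\otimes(\det T_{\vir})^{-1/2}$ times a factor $u^{\deg\cP}$, where
$u$ is a signed monomial in $q^{1/2}$ and $\hbar^{1/2}$. As $\deg\cP$ is linear
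in $\dd$, the choice of $u$ only rescales the $z_i$. We use the expression
\begin{equation}\label{ohat}
\vss=(-1)^{\deg\cP}\,\cO_{\vir}\otimes
\det\big(H^\bullet(\matP^1,\cP)-\cP|_\infty\big)^{-1},
\end{equation}
which makes sense on all of $\qmb^{\dd}_\lambda$. Note~\ref{norm} checks that it
gives the normalization of \cite{DS19}.

\subsection{}
A \emph{reverse plane partition} is a function $\pi:\lambda\to\matZ_{\ge0}$ that
weakly increases along rows and columns. Its degree $\dd(\pi)$ has components
$d_i=\sum_{c(\square)=i}\pi(\square)$. The following description of the fixed
points is standard.

\begin{Lemma}\label{fixed}
The $\bT$-fixed locus of $\qmb^{\dd}_\lambda$ consists of reduced points, indexed
by the pairs of reverse plane partitions with $\dd(\pi)+\dd(\pi')=\dd$. At such
a point
\begin{equation}\label{split}
\tb_i=\bigoplus_{c(a,b)=i}\hbar^{b-1}\,
\cO\big(\pi(a,b)[0]+\pi'(a,b)[\infty]\big).
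\end{equation}
The point lies in $\qm^{\dd}_\lambda$ if and only if $\pi'=0$.
\end{Lemma}

\begin{proof}
A quasimap has no nontrivial automorphisms, so if it is fixed by
$\matC^\times_\hbar$, then this group acts on its bundles. The section
$e_{(a,b)}$ of (\ref{basis}) has weight $\hbar^{b-1}$, and these weights are
distinct for boxes of equal content. Therefore $\tb_i$ splits into line bundles
$\hbar^{b-1}\cO(D_{(a,b)})$, where $D_\square$ is the zero divisor of
$e_\square$. The weights force $J=0$, and $I,X,Y$ are determined by
(\ref{basis}). The maps $X$ and $Y$ are regular exactly when the divisors
$D_\square$ weakly increase along rows and columns, and the singularities are
the points of these divisors.

The weight decomposition exists in families, so this embeds the
$\matC^\times_\hbar$-fixed locus in a disjoint union of products of spaces
$\mathrm{Sym}^n\,\matP^1=\matP^n$. The $\matC^\times_q$-fixed points of $\matP^n$
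are reduced, and they are the divisors supported on $\{0,\infty\}$.
\end{proof}

\subsection{}
Let $x_{(a,b)}=\hbar^{b-1}q^{\pi(a,b)}$. By (\ref{split}), the fiber of $\cP$ at
$0$ has character
\begin{equation}\label{Ppi}
P_\pi=\sum_{c(\square)=0}x_\square
+\sum_{c(\square)=c(\square')+1}\frac{x_\square}{x_{\square'}}
-\sum_{c(\square)=c(\square')}\frac{x_\square}{x_{\square'}} .
\end{equation}
In the last two sums, the boxes $\square=(a,b)$ and $\square'=(a',b')$ have
$a-a'$ equal to $b-b'$ or $b-b'+1$. So $b\ge b'$ implies $a\ge a'$, and $b<b'$
implies $a\le a'$. Hence each term $\pm\hbar^kq^n$ of (\ref{Ppi}) satisfies
\begin{equation}\label{signs}
k\ge0,\ n\ge0\qquad\text{or}\qquad k<0,\ n\le0 .
\end{equation}
With $(x)_n=\prod_{j\ge0}(1-xq^j)/(1-xq^{n+j})$, we define
\begin{equation}\label{weight}
W_\pi=\prod_{\pm\hbar^kq^n}f_k(n)^{\pm1},\qquad
f_k(n)=\frac{(\hbar^{k+1})_n}{(q\hbar^k)_n},
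\end{equation}
where the product is over the terms of (\ref{Ppi}). For a linear form
$m(\dd)=\sum_i m_id_i$ with integer coefficients, we write $q^m\zz$ for
$(q^{m_i}z_i)$. This substitution multiplies $\zz^\dd$ by $q^{m(\dd)}$.

\begin{Proposition}\label{laurent}
We have $\cZ_\lambda=\sum_\pi W_\pi\,\zz^{\dd(\pi)}$. For every $m$, the
coefficients of $\cZ_\lambda(q^m\zz)/\cZ_\lambda(\zz)$ lie in
$\matZ[q^{\pm1},\hbar^{\pm1}]$.
\end{Proposition}

\begin{proof}
Let $\langle n\rangle=(q^n-1)/(1-q^{-1})$, and let a bar denote the substitution
$q\mapsto q^{-1}$. For all integers $n,n'$,
$$
H^\bullet\big(\cO(n[0]+n'[\infty])\big)
=1+\langle n\rangle+\overline{\langle n'\rangle},\qquad
\langle-n\rangle=-q\,\overline{\langle n\rangle}.
$$
Put $A_\pi=\sum\pm\hbar^k\langle n\rangle$, summed over the terms of
(\ref{Ppi}), and $T_\pi=A_\pi-q\hbar^{-1}A_\pi^*$. At the fixed point
$(\pi,\pi')$ we obtain
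\begin{equation}\label{additive}
T_{\vir}=T_\pi+\overline{T_{\pi'}},\qquad
H^\bullet(\cP)-\cP|_\infty=A_\pi+q\,\overline{A_{\pi'}},\qquad
\deg\cP=\rk A_\pi+\rk A_{\pi'} .
\end{equation}
In the first formula, the contributions of the summands $1$ add up to the
tangent space of $X_\lambda$, which is zero.

By (\ref{signs}), each weight $\hbar^kq^j$ of $A_\pi$ has $k\ge0$, $j>0$ or
$k<0$, $j\le0$. It is therefore different from $1$ and from $q/\hbar$. So
$T_{\vir}$ has no trivial weight, and (B) applies. The identity
$1-w^{-1}=-w^{-1}(1-w)$ gives
$$
\frac{(-1)^{\rk A_\pi}}{\det A_\pi}\,S^\bullet(T_\pi^*)
=S^\bullet\big((1-\hbar/q)A_\pi\big)=W_\pi .
$$
By (\ref{ohat}) and (\ref{additive}), the point $(\pi,\pi')$ thus contributes
$W_\pi\cdot q^{-\rk A_{\pi'}}\overline{W_{\pi'}}$ to $\chi(\vss)$. Taking
$\pi'=0$ proves the first claim.

Let $\mathcal L_m$ be the line bundle $\bigotimes_i(\det\tb_i|_0)^{m_i}$, twisted
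by the power of $\hbar$ that makes it trivial in degree zero. Its weight at
$(\pi,\pi')$ is $q^{m(\dd(\pi))}$. Summing over all pairs, we get
\begin{equation}\label{factor}
\sum_{\dd}\chi\big(\qmb^{\dd}_\lambda,\vss\otimes\mathcal L_m\big)\zz^{\dd}
=\cZ_\lambda(q^m\zz)\cdot
\sum_{\pi'}q^{-\rk A_{\pi'}}\,\overline{W_{\pi'}}\,\zz^{\dd(\pi')} .
\end{equation}
This series has constant term $1$, and by properness its coefficients are
Laurent polynomials. So it is a unit of $\matZ[q^{\pm1},\hbar^{\pm1}][[\zz]]$.
The last sum does not depend on $m$. Dividing (\ref{factor}) by its case $m=0$
proves the second claim.
\end{proof}

\begin{Note}\label{norm}
Since $\det T_\pi=(\det A_\pi)^2(\hbar/q)^{\rk A_\pi}$, at the fixed points of
$\qm^{\dd}_\lambda$ the twist in (\ref{ohat}) is indeed
$u^{\deg\cP}(\det T_{\vir})^{-1/2}$, with $u=-(\hbar/q)^{1/2}$. The weight
(\ref{weight}) agrees factor by factor with the summand in
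\cite[Section 2.6]{DS19}, where $d_{i,j}$ is the value of $\pi$ on the $j$-th box
of content $i$. So our variables $z_i$ are exactly those of \cite{DS19}.
\end{Note}

\subsection{}
As an example, take $\lambda=(2,2)$ and $(d_{-1},d_0,d_1)=(1,2,1)$. The two
reverse plane partitions of this degree are
$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&2\end{smallmatrix}\right)$, with weights
$$
\Big(\frac{1-\hbar}{1-q}\Big)^2\,\frac{(1+\hbar)(1-q)}{1-q\hbar}
\qquad\text{and}\qquad
\Big(\frac{1-\hbar}{1-q}\Big)^2\,\frac{(1-\hbar)(1+q)}{1-q\hbar}.
$$
Their sum is $2(1-\hbar)^2/(1-q)^2$. This agrees with (\ref{prform}), because
$z_{-1}z_0^2z_1$ is a product of hook monomials in exactly two ways,
$z_{(1,1)}z_{(2,2)}$ and $z_{(1,2)}z_{(2,1)}$.

\section{Rim Hooks and Rigidity}

\subsection{}\label{zigzags}
The boxes of contents $i$ and $i+1$ form a zigzag, along which $a$ and $b$
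increase alternately. A nonempty zigzag starts in content $i$ if $i\ge0$, and in
content $i+1$ if $i<0$. It is of one of two types.
\begin{itemize}
\item \emph{Column type}: it ends in content $i$. Then it ends at the last box of
a column $b$, and $i=\lambda'_b-b$.
\item \emph{Row type}: it ends in content $i+1$. Then it ends at the last box of
a row $a$, and $i+1=a-\lambda_a$.
\end{itemize}
Each row and each column of $\lambda$ occurs exactly once in this way.

Let $\pi^i=(\pi^i_1,\pi^i_2,\dots)$ list the values of
$\pi:\lambda\to\matZ_{\ge0}$ on the boxes of content $i$, starting from the
outermost box and padded with zeros. Then $\pi$ is a reverse plane partition if
and only if it weakly increases along every zigzag. This means that
\begin{equation}\label{interlace}
\pi^i_1\ge\pi^{i+1}_1\ge\pi^i_2\ge\pi^{i+1}_2\ge\cdots
\end{equation}
for column type, and the same with $i$ and $i+1$ exchanged for row type. It
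follows that the linear forms
$$
\rho_a(\dd)=d_{a-\lambda_a}-d_{a-\lambda_a-1},\qquad
\gamma_b(\dd)=d_{\lambda'_b-b}-d_{\lambda'_b-b+1},
$$
indexed by the rows and columns, are nonnegative on every $\dd(\pi)$. They record
all the rises and all the falls of the finitely supported sequence $(d_i)$.
Hence we may put
\begin{equation}\label{Ndef}
N=\sum_a\rho_a=\sum_b\gamma_b,
\end{equation}
and $N(\dd(\pi))>0$ for $\pi\ne0$.

\begin{Lemma}\label{hooks}
Fix a row $a$, a column $b$ and $n\ge1$. A reverse plane partition with
$\rho_a=\gamma_b=N=n$ exists if and only if $(a,b)\in\lambda$. It is then unique,
and $\widehat\zz^{\,\dd(\pi)}=z_{(a,b)}^n$.
\end{Lemma}

\begin{proof}
Let $r=a-\lambda_a$ and $s=\lambda'_b-b$. For such a $\pi$, the sequence $(d_i)$
has a single rise, from $d_{r-1}$ to $d_r$, and a single fall, from $d_s$ to
$d_{s+1}$. As the sequence is nonnegative, the rise comes first, so
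$s-r=(\lambda_a-b)+(\lambda'_b-a)\ge0$. Both summands are negative for a box
outside $\lambda$, so $(a,b)\in\lambda$. The contents of its hook are
$r,\dots,s$, which gives $\widehat\zz^{\,\dd(\pi)}=z_{(a,b)}^n$.

By (\ref{interlace}), $d_i=d_{i+1}$ implies $\pi^i=\pi^{i+1}$, and $\pi^{s+1}=0$
implies $\pi^s_2=0$. So $\pi^r=\dots=\pi^s=(n,0,\dots)$, and the other $\pi^i$
vanish. In other words, $\pi$ equals $n$ on the rim hook of $(a,b)$ and $0$
elsewhere. Conversely, for $(a,b)\in\lambda$ this function satisfies all the
conditions (\ref{interlace}).
\end{proof}

\subsection{}
We now regard the weights as rational functions of $q$ over the field
$\matQ(\hbar)$. Define $\widehat W_\pi$ by
$W_\pi\,\zz^{\dd(\pi)}=\widehat W_\pi\,\widehat\zz^{\,\dd(\pi)}$.

\begin{Lemma}\label{growth}
The function $\widehat W_\pi$ is regular at $q=0$, vanishes to order
$N(\dd(\pi))$ at $q=\infty$, and equals $1$ at $q=\hbar$.
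\end{Lemma}

\begin{proof}
For $k,n\ge0$ we have
\begin{equation}\label{flip}
f_k(n)=\prod_{j=1}^n\frac{1-\hbar^{k+1}q^{j-1}}{1-\hbar^kq^j},\qquad
f_{-k-1}(-n)=\Big(\frac{\hbar}{q}\Big)^{-n}f_k(n).
\end{equation}
Each of the $n$ fractions is finite and nonzero at $q=0$, has a simple zero at
$q=\infty$, and equals $1$ at $q=\hbar$. Let $E_+$ and $E_-$ be the sums of
$\pm n$ over the terms $\pm\hbar^kq^n$ of (\ref{Ppi}) with $k\ge0$ and with $k<0$
respectively. By (\ref{signs}) and (\ref{flip}), the function
$(\hbar/q)^{-E_-}W_\pi$ is regular at $0$, has order $E_+-E_-$ at $\infty$, and
equals $1$ at $\hbar$. It remains to show that, for $\dd=\dd(\pi)$,
$$
E_-=\sum_i\widehat\sigma(i)\,d_i,\qquad E_+-E_-=N(\dd).
$$

Fix a box $(a,b)$ of content $i$. In the terms of (\ref{Ppi}) with $k<0$, the
variable $x_{(a,b)}$ is the numerator against the boxes of contents $i-1$ and $i$
in columns $>b$. It is the denominator against the boxes of contents $i+1$ and
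$i$ in columns $<b$. Counting these four sets in order, we find that the
coefficient of $\pi(a,b)$ in $E_-$ is
$$
\big(\sv_{i-1}-\min(a-1,b)\big)-\big(\sv_i-\min(a,b)\big)
-\min(a,b-1)+\big(\min(a,b)-1\big).
$$
This equals $\sv_{i-1}-\sv_i+\delta_{a,b}=\widehat\sigma(i)$, which proves the
first formula.

Summing over all the terms of (\ref{Ppi}) gives
$E_++E_-=d_0+\sum_i(\sv_{i-1}-\sv_{i+1})d_i$. Subtracting $2E_-$, we get
$$
E_+-E_-=\sum_i(2\sv_i-\sv_{i-1}-\sv_{i+1})d_i-d_0
=\sum_i\epsilon_i\,(d_i-d_{i+1}),
$$
where $\epsilon_i=\sv_i-\sv_{i+1}$ for $i\ge0$ and
$\epsilon_i=\sv_i-\sv_{i+1}+1$ for $i<0$. The contents alternate along a zigzag,
so by Section~\ref{zigzags} we have $\epsilon_i=1$ for column type and
$\epsilon_i=0$ for row type. The last sum is therefore
$\sum_b\gamma_b(\dd)=N(\dd)$.
\end{proof}

\subsection{Proof of Theorem \ref{mthm}, Step 1}
From now on we expand all series in the variables $\widehat z_i$. Write
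$$
\log\cZ_\lambda=\log\sum_\pi\widehat W_\pi\,\widehat\zz^{\,\dd(\pi)}
=\sum_{\dd\ne0}C_{\dd}\,\widehat\zz^{\,\dd},
\qquad C_\dd\in\matQ(q,\hbar).
$$

\begin{Proposition}\label{rigid}
Let $m$ be one of the forms $\rho_a$, $\gamma_b$ or $N$. Then for every $\dd$,
the function $(1-q^{m(\dd)})\,C_\dd$ does not depend on $q$.
\end{Proposition}

\begin{proof}
We have $0\le m(\dd(\pi))\le N(\dd(\pi))$ for all $\pi$. By Lemma~\ref{growth},
both $\widehat W_\pi$ and $q^{m(\dd(\pi))}\widehat W_\pi$ are regular at $q=0$ and
$q=\infty$. Since $\cZ_\lambda$ has constant term $1$, the coefficients of
$\cZ_\lambda(q^m\zz)/\cZ_\lambda(\zz)$ are regular at these two points as well.
They are also Laurent polynomials by Proposition~\ref{laurent}, because
$\widehat z_i/z_i$ is a monomial. Hence they do not depend on $q$. Neither do the
coefficients of the logarithm of the ratio, which are $(q^{m(\dd)}-1)\,C_\dd$.
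\end{proof}

\subsection{Proof of Theorem \ref{mthm}, Step 2}
Suppose that $C_\dd\ne0$. Reverse plane partitions are closed under addition, so
$\dd=\dd(\pi)$ for some $\pi\ne0$, and $n=N(\dd)$ is positive. By
Proposition~\ref{rigid}, the quotients
$$
\frac{1-q^{\rho_a(\dd)}}{1-q^n},\qquad \frac{1-q^{\gamma_b(\dd)}}{1-q^n}
$$
do not depend on $q$. So each $\rho_a(\dd)$ and each $\gamma_b(\dd)$ is $0$ or
$n$. By (\ref{Ndef}), the value $n$ is taken for exactly one row $a$ and one
column $b$. Lemma~\ref{hooks} now shows that $(a,b)\in\lambda$ and
$\widehat\zz^{\,\dd}=z_{(a,b)}^n$.

It remains to compute $C_\dd$ when $\widehat\zz^{\,\dd}=z_\square^n$ for a box
$\square=(a,b)$ of $\lambda$. If the degrees of several reverse plane partitions
add up to $\dd$, then by nonnegativity all the row and column forms other than
$\rho_a$ and $\gamma_b$ vanish on each of them. By Lemma~\ref{hooks}, the reverse
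plane partitions with this property contribute exactly one term to $\cZ_\lambda$
for each power of $z_\square$. By Lemma~\ref{growth}, these terms have
coefficient $1$ at $q=\hbar$. Thus $C_\dd|_{q=\hbar}$ is the coefficient of $z^n$
in $\log(1+z+z^2+\cdots)$, which is $1/n$. Proposition~\ref{rigid} with $m=N$
gives
$$
(1-q^n)\,C_\dd=(1-\hbar^n)\,C_\dd\big|_{q=\hbar}=\frac{1-\hbar^n}{n}.
$$
Distinct pairs $(\square,n)$ give distinct degrees, so
$$
\log\cZ_\lambda=\sum_{\square\in\lambda}\sum_{n=1}^\infty
\frac{1-\hbar^n}{1-q^n}\,\frac{z_\square^n}{n}.
$$
For $|q|<1$, the product (\ref{prform}) converges locally uniformly on the domain
$|z_\square|<1$, and so is holomorphic there. The last series is the expansion of
its logarithm at the origin. This proves Theorem~\ref{mthm}. \qed

\begin{thebibliography}{CKM14}

\bibitem[AH70]{AH70}
M.~Atiyah and F.~Hirzebruch, \emph{Spin-manifolds and group actions}, in: Essays
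on Topology and Related Topics, Springer, 1970, 18--28.

\bibitem[BD25]{BD25}
T.~M.~Botta and H.~Dinkins, \emph{Vertex functions for bow varieties and their
mirror symmetry}, arXiv:2507.13219.

\bibitem[CKM14]{CKM14}
I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT
quotients}, J. Geom. Phys. \textbf{75} (2014), 17--47.

\bibitem[DKL25]{DKL25}
H.~Dinkins, V.~Krylov and R.~Lance, \emph{Slant sums of quiver gauge theories},
arXiv:2510.02496.

\bibitem[DS19]{DS19}
H.~Dinkins and A.~Smirnov, \emph{Quasimaps to zero-dimensional
$A_\infty$-quiver varieties}, arXiv:1912.04834.

\bibitem[DS20]{DS20}
H.~Dinkins and A.~Smirnov, \emph{Capped vertex with descendants for zero
dimensional $A_\infty$ quiver varieties}, arXiv:2005.12980.

\bibitem[FG10]{FG10}
B.~Fantechi and L.~G\"ottsche, \emph{Riemann--Roch theorems and elliptic genus
for virtually smooth schemes}, Geom. Topol. \textbf{14} (2010), 83--115.

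\bibitem[Gan81]{Gan81}
E.~R.~Gansner, \emph{The Hillman--Grassl correspondence and the enumeration of
reverse plane partitions}, J. Combin. Theory Ser. A \textbf{30} (1981), 71--89.

\bibitem[Giv96]{Giv96}
A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not.
(1996), no.~13, 613--663.

\bibitem[GP99]{GP99}
T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent.
Math. \textbf{135} (1999), 487--518.

\bibitem[Kim10]{Kim10}
B.~Kim, \emph{Stable quasimaps to holomorphic symplectic quotients},
arXiv:1005.4125.

\bibitem[KS20]{KS20}
Y.-H.~Kiem and M.~Savvas, \emph{Localizing virtual structure sheaves for almost
perfect obstruction theories}, arXiv:2007.06820.

\bibitem[Nak99]{Nak99}
H.~Nakajima, \emph{Lectures on Hilbert Schemes of Points on Surfaces},
University Lecture Series \textbf{18}, Amer. Math. Soc., 1999.

\bibitem[Oka10]{Oka10}
S.~Okada, \emph{$(q,t)$-deformations of multivariate hook product formulae},
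J. Algebraic Combin. \textbf{32} (2010), 399--416; arXiv:0909.0086.

\bibitem[Oko17]{Oko17}
A.~Okounkov, \emph{Lectures on $K$-theoretic computations in enumerative
geometry}, in: Geometry of Moduli Spaces and Representation Theory, IAS/Park City
Math. Ser. \textbf{24}, Amer. Math. Soc., 2017; arXiv:1512.07363.

\end{thebibliography}

\end{document}
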